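\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde O}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\sh}{sh}

\title{Tiny data or no compression:\\ A coreset dichotomy for Bregman divergences\\ and other dissimilarity measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which dissimilarity measures admit coresets for $k$-clustering whose size is independent of the number $n$ of points and of the dimension $d$. For measures that are sums over coordinates there are only two possibilities. Either random sampling gives coresets of size $k\log^{O(1)}(2k)$ for every fixed error, or some fixed error requires $\Omega(n)$ points already for $k=2$. For Bregman divergences, separable or not, a single weak triangle inequality implies the first case. For a sum of scalar Bregman divergences, the first case holds exactly when $D(x,y)/D(y,x)$ is bounded.

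Feldman, Schmidt and Sohler asked whether their coresets for Bregman divergences can do without a covering assumption on the domain, and whether $\mu$-similarity can be relaxed. We answer both questions. In particular, we obtain coresets of size $\Ot(k\mu^{-O(1)}\eps^{-4})$ for all $\mu$-similar divergences. For the $\beta$-divergence with $\beta>1$ and large $k$, the optimal size of a coreset consisting of input points is $k\eps^{-2-\max\{\beta,\beta/(\beta-1)\}}$, up to logarithmic factors. For $\beta\le1$, which includes the Kullback--Leibler and Itakura--Saito divergences, $\Omega(n)$ points are needed.
\end{abstract}

\section{Introduction}

Many large data sets consist of histograms, word counts or power spectra. Such data are often clustered with a dissimilarity measure that matches their noise model, and for exponential families this measure is a Bregman divergence \cite{BMDG05}. The squared Euclidean distance is one example. The Kullback--Leibler divergence, used for text, and the Itakura--Saito divergence, used for audio, are two others.

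For the squared Euclidean distance, neither the number of records nor the number of features is an obstacle to compression. Every input can be replaced by a weighted set, called a \emph{coreset}, that approximates the cost of all sets of $k$ centers and whose cardinality depends only on $k$ and the error. Coresets of different inputs can be merged, so they also give streaming and distributed algorithms. Feldman, Schmidt and Sohler \cite{FSS} established this for $k$-means and extended it to Bregman divergences under two restrictions. The divergence has to be within a constant factor of a quadratic form, and its domain has to contain large balls around the data. They left open how far these restrictions can be removed.

In this paper we characterize the measures for which such a compression is possible in all dimensions. Our main result is that, for Bregman divergences, everything depends on one inequality between three points. It says that moving a data point changes its cost by at most a small fraction of that cost, plus a multiple of the cost of the movement. If the inequality holds, a sample of size nearly linear in $k$ is a coreset. If it fails, then in high dimension every coreset needs linearly many points, even if these are chosen freely and a constant may be added to the cost.

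The inequality does not mention the dimension, and for general measures it does not suffice. For Bregman divergences, however, it forces sample means to converge at a dimension-free rate. This limits the number of points whose costs one center can control independently. The resulting size bound is nearly optimal for all $\beta$-divergences with $\beta>1$. Precise statements follow in Section~\ref{sec:results}, after the necessary definitions.

\section{Preliminaries}

\paragraph{Dissimilarity measures.}
A \emph{dissimilarity measure} on a set $X$ is a function $D:X\times X\to[0,\infty)$ with $D(x,x)=0$. Its \emph{$d$-th power} is the measure $\sum_{j=1}^dD(x_j,y_j)$ on $X^d$. An input is a finite set $A\subseteq X$ with positive weights $u(x)$. For a finite non-empty $C\subseteq X$ we write
\[
D(x,C)=\min_{c\in C}D(x,c),\qquad \cost(A,C)=\sum_{x\in A}u(x)D(x,C).
\]
A \emph{query} is a non-empty set of at most $k$ centers in $X$. The notation $\Ot(Z)$ hides factors polylogarithmic in $Z$.

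\paragraph{Weak triangle inequality.}
We call $D$ \emph{$K$-symmetric}, for $K\ge1$, if $D(y,x)\le K D(x,y)$ for all $x,y$. The following stronger property is central.

\begin{definition}
$D$ satisfies the \emph{weak triangle inequality} with modulus $\Gamma:(0,1]\to[1,\infty)$ if for all $x,y,c\in X$ and $t\in(0,1]$,
\begin{equation}\label{wt}
|D(x,c)-D(y,c)|\le t\,D(y,c)+\Gamma(t)\,D(x,y).
\end{equation}
\end{definition}

We always assume that $t\Gamma(t)$ is non-increasing. This loses no generality, since the smallest modulus is non-increasing and can be divided by $t$. Summing \eqref{wt} over the coordinates shows that all powers of $D$ have the same modulus. Taking minima shows that \eqref{wt} holds with a query in place of $c$.

Given a modulus, we set $K=2\Gamma(1/2)$ and $\kappa=2K$. Then $K\ge4\Gamma(1)\ge4$, and
\begin{equation}\label{tri}
D(y,x)\le K D(x,y),\qquad D(x,z)\le\kappa\big(D(x,y)+D(z,y)\big).
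\end{equation}
The first inequality is \eqref{wt} with $c=x$ and $t=1/2$. The second follows from the first and from \eqref{wt} with $c=z$ and $t=1/2$.

\paragraph{Shattering.}
The VC-dimension of our range spaces grows with $d$, so we use a version with a margin.

\begin{definition}
Let $\gamma\in(0,1]$. Points $x_1,\dots,x_s$ are \emph{$\gamma$-shattered} if there are thresholds $\theta_i>0$ such that every $I\subseteq[s]$ has a center $c_I$ with $D(x_i,c_I)\ge(1+\gamma)\theta_i$ for $i\in I$ and $D(x_i,c_I)\le\theta_i$ for $i\notin I$. We denote by $\sh_\gamma(D)$ the supremum of all such $s$, or $1$ if this is larger.
\end{definition}

This is a multiplicative form of the \emph{fat-shattering dimension} of a function class $F$ at scale $\gamma$. The latter is the largest number of points $z_i$ with values $v_i$ such that every choice between $f(z_i)\ge v_i+\gamma$ and $f(z_i)\le v_i-\gamma$ is realized by some $f\in F$.

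\begin{theorem}[\cite{ABCH97}]\label{cover}
Let $F$ be a class of functions into $[0,H]$, let $0<\gamma\le H$, and let the fat-shattering dimension of $F$ at scale $\gamma/4$ be at most $s$, where $s\ge1$. Then the restriction of $F$ to any $m$ points can be covered by $\exp(O(s\log^2(2mH/\gamma)))$ balls of radius $\gamma$ in the maximum norm.
\end{theorem}

\subsection{Data Analysis Methods}

\paragraph{Bregman clustering.}
Let $\phi$ be convex and differentiable on an open convex set $X\subseteq\R^d$. Its \emph{Bregman divergence} is
$D(x,y)=\phi(x)-\phi(y)-\langle\nabla\phi(y),x-y\rangle$.
It is convex in $x$, the difference $D(x,c)-D(x,c')$ is affine in $x$, and
\begin{equation}\label{three}
D(x,c)=D(x,y)+D(y,c)+\langle\nabla\phi(y)-\nabla\phi(c),x-y\rangle .
\end{equation}
Since $\nabla\phi$ is monotone, \eqref{three} implies
\begin{equation}\label{mono}
D(x,y)\le D(x,c)\quad\text{if $y$ lies on the segment from $x$ to $c$.}
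\end{equation}
The best single center of a weighted set is its centroid \cite{BMDG05}. The divergence is \emph{$\mu$-similar} if, after an invertible linear change of coordinates, $\mu\|x-y\|_2^2\le D(x,y)\le\|x-y\|_2^2$.

\paragraph{The $\beta$-divergences.}
The scalar $\beta$-divergence is given by $\phi''(x)=x^{\beta-2}$ on $(0,\infty)$. For vectors one takes its powers. The values $\beta=0,1,2$ give the Itakura--Saito divergence, the generalized Kullback--Leibler divergence and half the squared Euclidean distance. Only $\beta=2$ is $\mu$-similar on the whole domain. For $\beta>1$ we extend the domain to $\R$ by $\phi(x)=|x|^\beta/(\beta(\beta-1))$.

\subsection{Coresets}

We use the definition from \cite{FSS}, which allows an additive constant.

\begin{definition}
An \emph{$\eps$-coreset} for $A$ is a finite set $S\subseteq X$ with weights $w\ge0$ and a number $\Delta$ such that for every query $C$,
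\[
\Big|\sum_{x\in S}w(x)D(x,C)+\Delta-\cost(A,C)\Big|\le\eps\cost(A,C).
\]
\end{definition}

Our constructions have $S\subseteq A$ and $\Delta=0$. Our lower bounds allow any $\Delta$ and, except for Theorem~\ref{betalower}, any $S$.

\subsection{Our results and closely related work}\label{sec:results}

For constant failure probability we obtain the following.
\begin{itemize}
\item Every family of dissimilarity measures that is closed under powers either has coresets of size $\Ot(k)$ for every fixed $\eps$, or requires $\Omega(n)$ points for $k=2$ and some fixed $\eps$. A family of Bregman divergences is of the first kind if and only if it satisfies \eqref{wt} with a common modulus (Theorem~\ref{dichotomy}).
\item For the powers of a Bregman divergence on an interval or on all of $\R^d$, this criterion is equivalent to $K$-symmetry for some $K$ (Corollary~\ref{symm}).
\item Every $\mu$-similar divergence has coresets of size $\Ot(k\mu^{-O(1)}\eps^{-4})$ (Theorem~\ref{similar}).
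\item For fixed $\beta>1$, the $\beta$-divergence has coresets of size $\Ot(k\eps^{-e(\beta)})$, where
\[
e(\beta)=2+\max\{\beta,\ \beta/(\beta-1)\}.
\]
For large $k$, subsets of the input need size $\Omega(k\eps^{-e(\beta)})$ (Corollary~\ref{betaupper} and Theorem~\ref{betalower}).
\item For the Kullback--Leibler divergence on three outcomes, there are inputs for which not a single point can be saved (Theorem~\ref{kl}).
\end{itemize}

For $\mu$-similar divergences, Ackermann and Bl\"omer \cite{AB09} constructed weak coresets, and Lucic, Bachem and Krause \cite{LBK16} gave strong coresets of size $O(dk^3/\eps^2)$ for fixed $\mu$. Lightweight and online variants appear in \cite{BLK18,CCDS20}. The dimension-free construction of \cite{FSS} has size $k^{\Ot(1/(\mu\eps)^2)}$ and needs the covering assumption.

For Euclidean $k$-means, the bound $\Ot(k\eps^{-4})$ is due to Cohen-Addad, Saulpic and Schwiegelshohn \cite{CSS21}, and the matching lower bound to Huang, Li and Wu \cite{HLW24}. At $\beta=2$ we recover these results and do not improve them.

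Several of our tools are known. We use sensitivity sampling \cite{LS10} and, as Feldman and Langberg do \cite{FL11}, subtract the cost of the nearest center in a rough solution. Lemma~\ref{rough} adapts the analysis of \cite{ADK09}. The idea that concentration of random sums limits shattering by linear functions comes from Banach space theory \cite{G01,MS04}. The reciprocal of the best $K$ is known in optimization as the symmetry coefficient \cite{BBT17}.

\section{Coresets for General Dissimilarity Measures}\label{sec:upper}

In this section $D$ is any measure that satisfies \eqref{wt} and has finite $\sh_\gamma(D)$ for all $\gamma$. Algorithm~\ref{alg} first computes a rough solution $B$ and then samples according to the cost in this solution.

\begin{algorithm}[ht]
\caption{\textsc{Dissimilarity-Coreset}$(A,k,m,\delta)$}\label{alg}
\KwIn{A weighted set $A$, integers $k,m\ge1$ and $\delta\in(0,1/2)$.}
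\KwOut{A weighted subset of $A$; see Theorem~\ref{upper}.}
Let $B$ consist of an arbitrary point of $A$\;
\For{$\lceil16\kappa^3(k+\ln(1/\delta))\rceil$ rounds, while $\cost(A,B)>0$}{
Add to $B$ a point $x\in A$ drawn with probability proportional to $u(x)D(x,B)$\;}
Assign each $x$ to a center $b(x)\in B$ that minimizes $D(x,b)$, and drop unused centers\;
Set $A_b\gets\{x:b(x)=b\}$, $\ell\gets|B|$ and $R\gets\cost(A,B)$\;
\lIf{$R=0$}{\Return $B$ with weights $u(A_b)$}
Set $\rho(x)\gets D(x,b(x))+R/(\ell\,u(A_{b(x)}))$\;
Draw $x_1,\dots,x_m$ independently, with probabilities $u(x)\rho(x)/(2R)$\;
\Return $x_1,\dots,x_m$ with weights $w(x_i)=2R/(m\rho(x_i))$\;
\end{algorithm}

\begin{lemma}\label{rough}
With probability at least $1-\delta$ we have $R\le8\kappa^4\cost(A,C)$ for all queries $C$.
\end{lemma}
\begin{proof}
Let $C^*$ be a cheapest query contained in $A$, and let $R^*$ be its cost. In any query $C$, we can replace each used center by the cheapest point of its cluster. By \eqref{tri}, this shows $R^*\le2\kappa\cost(A,C)$.

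Consider a cluster $Q$ of $C^*$ with center $c$ and average cost $r$. Its \emph{core} $Q'=\{x\in Q:D(x,c)\le2r\}$ has at least half its weight. Call $Q$ \emph{settled} if the current set $B$ meets $Q'$. With $h=\min_{b\in B}D(b,c)$, we have $\cost(Q,B)\le\kappa u(Q)(r+h)$. If $Q$ is settled, then $h\le2r$. In any case, \eqref{tri} gives $h\le\frac{\kappa^2}{2}(D(x,B)+2r)$ for all $x\in Q'$. Averaging over $Q'$ yields
\[
\cost(Q,B)\le\kappa^3\cost(Q',B)+2\kappa^3u(Q)r .
\]
Hence $\cost(A,B)$ is at most $2\kappa^3R^*$ plus $\kappa^3$ times the cost of the unsettled cores. As long as $\cost(A,B)>4\kappa^3R^*$, a round therefore settles a new cluster with probability at least $1/(2\kappa^3)$. This can happen at most $k$ times, and the claim follows from the Chernoff bound.
\end{proof}

We assume from now on that this event holds. If $R=0$, then \eqref{wt} with $t\to0$ gives $D(x,c)=D(b(x),c)$ for all $c$, and the output is exact. So let $R>0$, and define
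\[
\eta=\frac{\eps}{35\kappa^6},\qquad h_C(x)=D(b(x),C),\qquad N(C)=\sum_{x\in A}u(x)\big(h_C(x)+\rho(x)\big).
\]
We have $\sum_xu(x)\rho(x)=2R$, and $h_C(x)\le2D(x,C)+KD(x,b(x))$ by \eqref{wt}. Thus
\begin{equation}\label{norm}
2R\le N(C)\le7\kappa^5\cost(A,C).
\end{equation}
Let $g_C(x)$ be the number in $[-\Gamma(\eta)\rho(x),\Gamma(\eta)\rho(x)]$ that is closest to $D(x,C)-h_C(x)$. By \eqref{wt},
\begin{equation}\label{split}
|D(x,C)-h_C(x)-g_C(x)|\le\eta\,h_C(x).
\end{equation}
The function $h_C$ is constant on each $A_b$ and hence easy to estimate. The next two lemmas bound the variance of $g_C$ and the number of essentially different functions $g_C$.

\begin{lemma}\label{var}
With $\Lambda=K\eta\Gamma(\eta)$, we have $g_C(x)^2\le\Lambda\,\rho(x)\,(h_C(x)+\rho(x))$.
\end{lemma}
\begin{proof}
Write $g=|g_C(x)|$, $h=h_C(x)$ and $\rho=\rho(x)$. Then $g\le\Gamma(\eta)\rho$, and $g\le th+\Gamma(t)\rho$ for all $t$. If $g\le2\eta h$, then $g^2\le2\eta\Gamma(\eta)\rho h$. If $2\eta h<g\le2h$, we take $t=g/(2h)$ and get $g\le2\Gamma(t)\rho$. So $g^2\le4t\Gamma(t)\rho h\le4\eta\Gamma(\eta)\rho h$. If $g>2h$, we take $t=1$ and get $g^2\le4\Gamma(1)^2\rho^2\le\Lambda\rho^2$.
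\end{proof}

\begin{lemma}\label{types}
Let $s=\sh_{\eta/8}(D)$, $T=\Gamma(\eta)/\eta$ and $H=1+\ln(1+3T)$. For any $2m$ points of $A$, the queries can be divided into $\exp(O(ks\log^2(mH/\eta)))$ types such that
\[
|g_C(x)-g_{C'}(x)|\le\kappa\eta\,(h_C(x)+\rho(x))
\]
for each of these points $x$ and all $C,C'$ of the same type.
\end{lemma}
\begin{proof}
For $z\in X$ and $r>0$ let $f_c(z,r)=\min\{H,\ln(1+D(z,c)/r)\}$. Suppose that this class shatters pairs $(z_i,r_i)$ at scale $\gamma$ with values $v_i$. Then $\gamma\le v_i\le H-\gamma$, and the points $z_i$ are $\gamma$-shattered with thresholds $r_i(e^{v_i}-1)$. So the fat-shattering dimension at scale $\eta/8$ is at most $s$.

We apply Theorem~\ref{cover} with radius $\eta/2$ to the $4m$ pairs $(x,\rho(x))$ and $(b(x),\rho(x))$, and assign each center to a ball that contains its function. The type of a query is the set of balls assigned to its centers. If $C$ and $C'$ have the same type, then $f_C=\min_{c\in C}f_c$ and $f_{C'}$ differ by at most $\eta$ on all pairs.

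Fix $x$ and scale $D$ so that $\rho(x)=1$. If $h_C(x)\ge T$, then $|g_C(x)-g_{C'}(x)|\le2\Gamma(\eta)\le2\eta h_C(x)$. Otherwise $D(x,C)\le3T$ by \eqref{wt}, so neither $f_C$ nor $f_{C'}$ is truncated on the two pairs of $x$. It follows that
\[
|h_C(x)-h_{C'}(x)|\le2\eta(1+h_C(x)),\qquad |D(x,C)-D(x,C')|\le2\eta(1+D(x,C)).
\]
Since $D(x,C)\le2h_C(x)+K/4$, the two bounds add up to at most $\kappa\eta(1+h_C(x))$. Projecting onto an interval does not increase differences, which proves the claim.
\end{proof}

\begin{theorem}\label{upper}
Let $\eps,\delta\in(0,1/2)$ and $\eta=\eps/(35\kappa^6)$. For a suitable
\[
m=\Ot\Big(\kappa^3\,\frac{\Gamma(\eta)}{\eta}\,\big(k\sh_{\eta/8}(D)+\log(1/\delta)\big)\Big),
\]
Algorithm~\ref{alg} returns an $\eps$-coreset of size at most $m$ with probability at least $1-8\delta$. On $n$ input points it evaluates $D$ at most $O(\kappa^3n(k+\log(1/\delta)))$ times.
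\end{theorem}
\begin{proof}
A sample point in $A_b$ has weight at most $2\ell u(A_b)/m$, and the expected weight sampled from $A_b$ is $u(A_b)$. Suppose that $m\ge6\ell\eta^{-2}\ln(2\ell/\delta)$. By the Chernoff bound, with probability at least $1-\delta$,
\begin{equation}\label{weights}
\text{the weight sampled from each $A_b$ is within $\eta u(A_b)$ of $u(A_b)$.}
\end{equation}

Let $Y(C)=\sum_iw(x_i)g_C(x_i)$, so that $\E Y(C)=\sum_xu(x)g_C(x)$. Lemma~\ref{var} and \eqref{norm} give
\begin{equation}\label{square}
w(x)^2g_C(x)^2\le\frac{\Lambda N(C)}{m}\,w(x)\big(h_C(x)+\rho(x)\big).
\end{equation}
Hence the variance of $Y(C)$ is at most $\Lambda N(C)^2/m$. Define $Y'(C)$ in the same way from a second, independent sample $x_1',\dots,x_m'$. If $m\ge2\Lambda/\eta^2$, Chebyshev's inequality shows for each fixed $C$ that $|Y'(C)-\E Y(C)|\le\eta N(C)$ with probability at least $1/2$. Therefore
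\begin{multline}\label{ghost}
\Pr\big[\exists C:|Y(C)-\E Y(C)|>(4\kappa+3)\eta N(C)\big]\\
\le2\Pr\big[\exists C:|Y(C)-Y'(C)|>(4\kappa+2)\eta N(C)\big].
\end{multline}

We condition on the unordered pairs $\{x_i,x_i'\}$. By \eqref{weights}, except with probability $2\delta$, the $2m$ points have weight at most $4u(A_b)$ in each $A_b$. In that case the sum of $w(x)(h_C(x)+\rho(x))$ over these points is at most $4N(C)$, for every $C$.

Now $Y(C)-Y'(C)$ is a sum of $m$ terms with independent random signs. By \eqref{square}, their squares add up to at most $8\Lambda N(C)^2/m$. By Hoeffding's inequality, $|Y(C)-Y'(C)|>\eta N(C)$ has probability at most $2\exp(-\eta^2m/(16\Lambda))$.

From each type in Lemma~\ref{types} we choose a representative $C'$ with $N(C')\le2N(C)$ for all $C$ of this type. This is possible because $N\ge2R>0$. Suppose that $m$ is at least a large constant times
\[
\frac{\Lambda}{\eta^2}\big(ks\log^2(mH/\eta)+\log(1/\delta)\big).
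\]
Then, with probability at least $1-\delta$, all representatives satisfy $|Y(C')-Y'(C')|\le\eta N(C')$. Lemma~\ref{types} then gives $|Y(C)-Y'(C)|\le(2+4\kappa)\eta N(C)$ for all queries. So \eqref{ghost} is at most $6\delta$. Since $\Gamma(\eta)\ge1/\eta$, all our requirements on $m$ can be met within the stated bound.

It remains to add up the errors. By \eqref{weights}, the part $h_C$ contributes at most $\eta N(C)$. The remainder in \eqref{split} contributes at most $\eta N(C)$ on the input and $2\eta N(C)$ on the sample. The total is at most $(4\kappa+7)\eta N(C)\le5\kappa\eta N(C)\le\eps\cost(A,C)$.
\end{proof}

\section{Small Coresets for Bregman Divergences}\label{sec:bregman}

We now show that for a Bregman divergence, \eqref{wt} alone bounds $\sh_\gamma(D)$. The first step turns approximate symmetry into superlinear growth along segments.

\begin{lemma}\label{growth}
Let $D$ be a $K$-symmetric Bregman divergence. For all $x,y,c$ and $t\in(0,1]$,
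\begin{gather}
t^{K+1}D(x,y)\le D(y+t(x-y),y)\le t^{1+1/K}D(x,y),\label{power}\\
(1-t^{1/K})\,D(x,y)\le D(x,c)+D(y,c)/t.\label{second}
\end{gather}
\end{lemma}
\begin{proof}
Let $x_t=y+t(x-y)$ and $f(t)=D(x_t,y)$. Then $tf'(t)=D(x_t,y)+D(y,x_t)$ lies between $(1+1/K)f(t)$ and $(K+1)f(t)$. Thus $f(t)/t^{1+1/K}$ is non-decreasing and $f(t)/t^{K+1}$ is non-increasing, which gives \eqref{power}.

The expression $tD(x,c)+(1-t)D(y,c)-D(x_t,c)$ does not depend on $c$. At $c=y$ it is at least $(t-t^{1+1/K})D(x,y)$. Dividing by $t$ gives \eqref{second}.
\end{proof}

Inequality \eqref{second} says that a small movement of a center hardly affects distant points. So the thresholds of a shattered set cannot be far apart.

\begin{lemma}\label{scale}
Let $D$ be a Bregman divergence that satisfies \eqref{wt}, and suppose that $n+1$ points are $\gamma$-shattered, $n\ge1$. After multiplying $D$ by a positive constant, there are $s=\Omega(n/(K\log(2/\gamma)))$ points $x_1,\dots,x_s$, a point $a$, and centers $c_I$ for $I\subseteq[s]$, such that:
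\begin{enumerate}
\item $D(x_i,a)\le2$ and $D(c_I,a)\le\kappa^2$;
\item the affine function $\psi_I=D(\cdot,c_I)-D(\cdot,c_{[s]\setminus I})$ satisfies $\psi_I(x_i)\ge\gamma$ for $i\in I$ and $\psi_I(x_i)\le-\gamma$ for $i\notin I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the points $x_0,\dots,x_n$ so that $\theta_0$ is the smallest threshold. We only use sets $I$ with $0\notin I$, and put $a=c_\emptyset$. Both $D(x_0,c_I)$ and $D(x_0,a)$ are at most $\theta_0$, so \eqref{tri} gives
\begin{equation}\label{close}
D(c_I,a)\le\kappa^2\theta_0 .
\end{equation}
We apply \eqref{second} with $x=x_i$, $y=c_{\{i\}}$, $c=a$ and $t=(\gamma/4)^K$. This yields
\[
(1-\gamma/4)(1+\gamma)\theta_i\le\theta_i+\kappa^2(4/\gamma)^K\theta_0,
\]
and hence $\theta_i\le\kappa^2(4/\gamma)^{K+1}\theta_0$. The thresholds therefore lie in $O(K\log(2/\gamma))$ intervals $[\theta,2\theta]$ with $\theta\ge\theta_0$. Among $x_1,\dots,x_n$ we keep the points of the most frequent interval, and we divide $D$ by $\theta$.
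\end{proof}

\begin{theorem}\label{shatter}
If a Bregman divergence satisfies \eqref{wt}, then
\[
\sh_\gamma(D)\le\Big(\frac{\kappa}{\gamma}\,\Gamma\Big(\frac{\gamma}{16\kappa^3}\Big)\Big)^{O(K)},
\]
independently of its domain and dimension.
\end{theorem}
\begin{proof}
It suffices to bound $s$ in Lemma~\ref{scale}. Let $P$ be the convex hull of $x_1,\dots,x_s$ and $\bar x$ their mean. By convexity, $D(z,a)\le2$ on $P$. So for $z,z'\in P$,
\[
D(z',z)\le4\kappa,\qquad D(z,c_I)\le M:=2\kappa^3 .
\]
Let $r=\lfloor\gamma s/(2M)\rfloor$. We may assume $r\ge1$. Draw $X_1,\dots,X_r$ independently and uniformly from the $s$ points, and set
\[
z_j=\bar x+\frac1{2r}\sum_{i\le j}(X_i-\bar x)\in P .
\]
We show that $z_r$ is close to $\bar x$ on average, although the centers can always tell the two points apart.

The point $z_{j-1}$ equals $\omega\bar x+\frac1{2r}\sum_{i<j}X_i$ with $\omega\ge1/2$. Replacing $\bar x$ by $X_j$ in this expression gives a point $z'\in P$, and $z_j=z_{j-1}+\lambda(z'-z_{j-1})$ with $\lambda=1/(2r\omega)\le1/r$. By \eqref{power}, $D(z_j,z_{j-1})\le4\kappa r^{-1-1/K}$. Since $(z_j)$ is a martingale, the linear terms in the divergences have mean zero, and
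\begin{equation}\label{mart}
\E D(z_r,\bar x)=\E\phi(z_r)-\phi(\bar x)=\sum_{j=1}^r\E D(z_j,z_{j-1})\le4\kappa r^{-1/K}.
\end{equation}

For any outcome, let $I$ be the set of sampled indices. Then $|I|\le r\le s/2$, and so $\psi_I(\bar x)\le rM/s-\gamma/2\le0$. As $\psi_I$ is affine and at least $\gamma$ on every $X_j$, we get $\psi_I(z_r)-\psi_I(\bar x)\ge\gamma/2$. On the other hand, \eqref{wt} for the two centers that define $\psi_I$ gives
\[
\psi_I(z_r)-\psi_I(\bar x)\le2tM+2\Gamma(t)D(z_r,\bar x).
\]
With $t=\gamma/(8M)$ we obtain $D(z_r,\bar x)\ge\gamma/(8\Gamma(t))$. Comparing with \eqref{mart} yields $r\le(32\kappa\Gamma(t)/\gamma)^K$. Finally, $s\le2M(r+1)/\gamma$.
\end{proof}

The walk in this proof stays in the convex hull of the data, which is why no covering assumption is needed. Theorems~\ref{upper} and~\ref{shatter} give coresets of size $\Ot(k)$ for fixed $\Gamma$ and $\eps$. We next sharpen the dependence on $\eps$ in two cases.

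\subsection{Coresets for $\mu$-Similar Divergences}

\begin{theorem}\label{similar}
Every $\mu$-similar Bregman divergence has $\eps$-coresets of size $\Ot(k\mu^{-O(1)}\eps^{-4})$.
\end{theorem}
\begin{proof}
Both $\phi$ and $\|\cdot\|_2^2-\phi$ are convex on the open convex set $X$. Hence $\nabla\phi$ is $2$-Lipschitz. (For smooth $\phi$ the Hessian lies between $0$ and $2I$. In general, mollify $\phi$ near the segment in question.) By \eqref{three},
\[
|D(x,c)-D(y,c)|\le D(x,y)+\frac2\mu\sqrt{D(y,c)D(x,y)} ,
\]
so \eqref{wt} holds with $\Gamma(t)=2/(\mu^2t)$.

In Lemma~\ref{scale} we have $\|x_i-a\|_2^2\le2/\mu$, $|\psi_I(a)|\le\kappa^3$ and $\|\nabla\psi_I\|_2\le4\kappa/\sqrt\mu$. For random signs $\sigma_i$ and $I=\{i:\sigma_i=1\}$,
\[
\gamma s\le\sum_i\sigma_i\psi_I(x_i)\le\kappa^3\Big|\sum_i\sigma_i\Big|+\frac{4\kappa}{\sqrt\mu}\Big\|\sum_i\sigma_i(x_i-a)\Big\|_2 .
\]
The right side has expectation at most $O(\mu^{-O(1)}\sqrt s)$. Thus $\sh_\gamma(D)=\Ot(\mu^{-O(1)}\gamma^{-2})$, and Theorem~\ref{upper} applies.
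\end{proof}

\subsection{Coresets for Divergences of Polynomial Growth}

\begin{theorem}\label{pq}
Fix $1<p\le2\le q$ and $L\ge1$, and let $p'=p/(p-1)$. Let $D$ be a Bregman divergence on all of $\R^d$ such that for all $y,v$ and $t\in(0,1]$,
\begin{equation}\label{pqeq}
L^{-1}t^q\,D(y+v,y)\le D(y+tv,y)\le Lt^p\,D(y+v,y).
\end{equation}
Then $D$ satisfies \eqref{wt} with $\Gamma(t)=O(t^{1-q})$ and has $\eps$-coresets of size $\Ot(k\eps^{-p'-q})$. The constants depend only on $p,q$ and $L$.
\end{theorem}
\begin{proof}
Let $K_0=L2^q$. The function $f(t)=D(y+tv,y)$ is convex, so $D(y,y+v)\le f'(1)\le f(2)\le K_0f(1)$. Thus $D$ is $K_0$-symmetric. With \eqref{mono} we get
\begin{equation}\label{reflect}
D(y-v,y)\le D(y-v,y+v)\le K_0D(y,y+v)\le K_0^2D(y+v,y).
\end{equation}
Let $x^\pm=y\pm(x-y)/t$. Expanding $D(x^\pm,c)\ge0$ by \eqref{three} gives
\[
|\langle\nabla\phi(y)-\nabla\phi(c),x-y\rangle|\le tD(y,c)+t\max_\pm D(x^\pm,y)\le tD(y,c)+K_0^2Lt^{1-q}D(x,y).
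\]
Hence \eqref{wt} holds with $\Gamma(t)=2K_0^2Lt^{1-q}$.

Now consider the points from Lemma~\ref{scale}. Let $v_i=x_i-a$, $\lambda=s^{-1/p}$ and $z_j=a+\lambda\sum_{i\le j}\sigma_iv_i$ with random signs $\sigma_i$. For any $z$, convexity, \eqref{pqeq} and \eqref{reflect} give
\[
D(z\pm v_i,a)\le\tfrac12D(a+2(z-a),a)+\tfrac12D(a\pm2v_i,a)=O(1+D(z,a)).
\]
By \eqref{pqeq} and \eqref{tri}, it follows that $D(z\pm\lambda v_i,z)=O((1+D(z,a))/s)$. As in \eqref{mart}, $\E D(z_j,a)-\E D(z_{j-1},a)=\E D(z_j,z_{j-1})$. So each step multiplies $1+\E D(z_j,a)$ by at most $1+O(1/s)$, and $\E D(z_s,a)=O(1)$.

By the inequalities of Markov and Chebyshev, some choice of signs has both $D(z_s,a)=O(1)$ and $|\sum_i\sigma_i|\le2\sqrt s$. For $I=\{i:\sigma_i=1\}$, the values $|\psi_I(z_s)|$ and $|\psi_I(a)|$ are $O(1)$ by \eqref{tri}. But
\[
\psi_I(z_s)-\psi_I(a)=\lambda\sum_i\sigma_i\big(\psi_I(x_i)-\psi_I(a)\big)\ge\lambda\big(\gamma s-O(\sqrt s)\big).
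\]
Therefore $\gamma s=O(s^{1/p})$, and $\sh_\gamma(D)=\Ot(\gamma^{-p'})$. Theorem~\ref{upper} completes the proof.
\end{proof}

\begin{corollary}\label{betaupper}
For fixed $\beta>1$, the $\beta$-divergence has $\eps$-coresets of size $\Ot(k\eps^{-e(\beta)})$ in every dimension. For fixed $K$, every $K$-symmetric Bregman divergence on all of $\R^d$ has $\eps$-coresets of size $\Ot(k\eps^{-2K-2})$.
\end{corollary}
\begin{proof}
The scalar $\beta$-divergence is $D(y+v,y)=v^2\int_0^1(1-\tau)|y+\tau v|^{\beta-2}\,d\tau$. The integral is positive and continuous on $\{|y|+|v|=1\}$. By homogeneity, $D(y+v,y)=\Theta(v^2(|y|+|v|)^{\beta-2})$ for $v\neq0$. This gives \eqref{pqeq} with $p=\min\{2,\beta\}$ and $q=\max\{2,\beta\}$. These inequalities are preserved by sums, and $p'+q=e(\beta)$. For the second claim, \eqref{power} gives $L=1$ and $p'=q=K+1$.
\end{proof}

\section{Lower Bounds and the Dichotomy}

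For a Bregman divergence and one center, the centroid together with a constant $\Delta$ is an exact coreset. A second center changes this, because $|a-b|=a+b-2\min\{a,b\}$. A coreset for two centers thus preserves $\ell_1$-distances between cost vectors.

\begin{lemma}\label{packing}
Let $k\ge2$, $Z>0$ and $\gamma\in(0,1]$. Suppose that centers $c_1,\dots,c_M$ satisfy $\cost(A,\{c_i\})\le Z$ and
\[
\sum_{x\in A}u(x)\,|D(x,c_i)-D(x,c_j)|\ge\gamma Z\qquad\text{for }i\ne j .
\]
Then every $(\gamma/8)$-coreset for $A$ has at least $\ln M/\ln(11/\gamma)$ points.
\end{lemma}
\begin{proof}
The displayed sum equals $\cost(A,\{c_i\})+\cost(A,\{c_j\})-2\cost(A,\{c_i,c_j\})$. In the same combination of the coreset's estimates, $\Delta$ cancels. What remains is $\|V_i-V_j\|_1$, where $V_i=(w(x)D(x,c_i))_{x\in S}$. The two combinations differ by at most $\gamma Z/2$. So all distances between the $V_i$ lie in $[\gamma Z/2,5Z/2]$. Comparing volumes of $\ell_1$-balls gives $M\le(1+10/\gamma)^{|S|}$.
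\end{proof}

\begin{theorem}[Dichotomy]\label{dichotomy}
Let $\mathcal D$ be a family of dissimilarity measures that contains all powers of its members. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] There is a function $f$ such that for all $D\in\mathcal D$, $k$ and $\eps$, every input has an $\eps$-coreset of size $f(\eps)\,k\log^{O(1)}(2k)$.
\item[(b)] There are $\eps,\alpha>0$ such that for every $n$, some $D\in\mathcal D$ has an input of at most $n$ weighted points whose $\eps$-coresets for $k=2$ all have at least $\alpha n$ points.
\end{enumerate}
Case (a) holds if and only if the members of $\mathcal D$ satisfy \eqref{wt} with a common modulus and $\sup_{D\in\mathcal D}\sh_\gamma(D)<\infty$ for all $\gamma$. For a family of Bregman divergences, the common modulus alone is necessary and sufficient.
\end{theorem}
\begin{proof}
The two cases exclude each other, and the two conditions imply (a) by Theorem~\ref{upper}. For Bregman divergences, the first condition implies the second by Theorem~\ref{shatter}. It remains to derive (b) if one of the conditions fails. By Hoeffding's inequality, a greedy choice gives $M=\lceil e^{n/8}\rceil\ge2$ sets $I_1,\dots,I_M\subseteq[n]$ whose pairwise symmetric differences have size at least $n/4$.

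Suppose first that there is no common modulus. Then there is a $t\in(0,1]$, independent of $n$, such that some $D\in\mathcal D$ has points $x,y,c$ with
\[
\xi:=|D(x,c)-D(y,c)|>tD(y,c)+M\,D(x,y).
\]
We work in the $M$-th power of $D$, with $n$ input points of weight one. Coordinate $j$ of point $i$ is $x$ if $i\in I_j$, and $y$ otherwise. The center $c_j$ has $c$ in coordinate $j$ and $y$ elsewhere. Each point has cost at most $\xi/t+\xi+M D(x,y)\le3\xi/t$ for each center. If $i$ lies in exactly one of $I_j$ and $I_{j'}$, its costs for $c_j$ and $c_{j'}$ differ by $|D(x,c)-D(y,c)-D(x,y)|\ge\xi/2$. Lemma~\ref{packing} with $Z=3n\xi/t$ and $\gamma=t/24$ gives (b).

Suppose now that there is a common modulus, but $\sh_{\gamma_0}$ is unbounded on $\mathcal D$. Take $\gamma_0$-shattered points $x_0,\dots,x_n$, where $\theta_0$ is the smallest threshold. The proof of \eqref{close} used only \eqref{tri}, so for $i\in[n]$ and $I\subseteq[n]$,
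\[
D(x_i,c_I)\le\kappa(\theta_i+\kappa^2\theta_0)\le2\kappa^3\theta_i .
\]
The input consists of $x_1,\dots,x_n$ with weights $1/\theta_i$. Lemma~\ref{packing} applies to the centers $c_{I_j}$ with $Z=2\kappa^3n$ and $\gamma=\gamma_0/(8\kappa^3)$, and again gives (b).
\end{proof}

On the most common domains, the criterion involves only two points.

\begin{corollary}\label{symm}
Let $D$ be a Bregman divergence on an open interval or on all of $\R^d$. The powers of $D$ are in case (a) if and only if $D$ is $K$-symmetric for some $K$. In particular, the $\beta$-divergence is in case (a) if and only if $\beta>1$.
\end{corollary}
\begin{proof}
Symmetry is necessary by \eqref{tri}. On $\R^d$ it implies \eqref{wt} by \eqref{power} and Theorem~\ref{pq}.

On an interval, fix $t$ and let $\tau=t/(K+1)$. If $|x-y|\le\tau|y-c|$, the last term of \eqref{three} has absolute value at most $\tau(D(y,c)+D(c,y))\le tD(y,c)$, and \eqref{wt} follows. Otherwise there are two cases. If $c=y+\lambda(x-y)$ with $0\le\lambda<1/\tau$, then \eqref{power} gives $D(c,y)\le\tau^{-K-1}D(x,y)$. If $y$ lies between $x$ and $c$, then \eqref{mono} and \eqref{power} give
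\[
D(c,y)\le D(c,x)\le(1+1/\tau)^{K+1}K\,D(x,y).
\]
In both cases $D(y,c)\le KD(c,y)$, and $D(x,c)\le2^{K+1}(D(x,y)+D(c,y))$ by \eqref{second} with parameter $2^{-K}$. So both costs are at most $D(x,y)$ times a function of $K$ and $t$, which proves \eqref{wt}.

The case $\beta>1$ is Corollary~\ref{betaupper}. For $\beta\le1$ let $x\to0$. If $0<\beta\le1$, then $D(x,1)$ stays bounded and $D(1,x)\to\infty$. If $\beta\le0$, then $D(x,1)=O(x^\beta\log(1/x))$ and $D(1,x)=\Theta(x^{\beta-1})$. So $D$ is not $K$-symmetric for any $K$.
\end{proof}

\subsection{The Exponent for $\beta$-Divergences}

The next construction extends the Euclidean lower bound of Huang, Li and Wu \cite{HLW24}. As there, most clusters get a center of their own, and the remaining centers test the coreset on a few clusters.

\begin{theorem}\label{betalower}
For every $\beta>1$ there is a constant $c_\beta$ with the following property. If $\eps\le1/c_\beta$ and $k\ge c_\beta\eps^{-e(\beta)}$, then there is a set $A$ of non-negative vectors such that every $\eps$-coreset with $S\subseteq A$ for the $\beta$-divergence has size $\Omega(k\eps^{-e(\beta)})$.
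\end{theorem}
\begin{proof}
Let $q=\max\{2,\beta\}$ and $p'=\max\{2,\beta/(\beta-1)\}$. All constants depend only on $\beta$, and $\eta>0$ is a small parameter. We first choose six scalars. Let $(y_0,y_1)=(0,1)$ if $\beta\ge2$, and $(y_0,y_1)=(1,0)$ otherwise. Put $x_1=y_1+1$ and $a=D(y_1,x_1)$, and fix $c_0>y_0$ with $D(y_0,c_0)\le a/2$. Define $x_0$ and $c_1$ by
\[
(\phi'(c_j)-\phi'(y_j))(x_j-y_j)=\eta\qquad(j=0,1).
\]
Then $D(x_0,y_0)=\Theta(\eta^q)$ and $D(y_1,c_1)=\Theta(\eta^{p'})$. Let
\[
h=\Big\lfloor\frac{a}{2D(y_1,c_1)}\Big\rfloor,\qquad N=\lceil h\eta^{-q}\rceil,\qquad \ell=\Big\lfloor\frac k{2h}\Big\rfloor,\qquad r=\Big\lfloor\frac k{2N}\Big\rfloor .
\]
We have $N=\Theta(\eta^{-e(\beta)})$. We assume $k\ge2N$, so that $1\le r\le\ell$.

There are two blocks of coordinates. The first consists of $\ell$ groups of $h$ coordinates and of $h$ spare coordinates, all with default value $y_1$. The second consists of $N$ coordinates with default value $y_0$. For every coordinate $b$ in a group and every coordinate $i$ of the second block, the input contains a point $z_{b,i}$ of weight one. It has $x_1$ at $b$, $x_0$ at $i$, and default values elsewhere. Thus $|A|=\ell hN\ge kN/4$.

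Choose $r$ groups, and let $F$ be the set of their points, so that $|F|=rhN\ge hk/4$. For $Y\subseteq F$ we define a query $C_Y$ with at most $\ell h+rN\le k$ centers. Unspecified coordinates have their default values.
\begin{itemize}
\item For each $b$ in an unchosen group, there is a center with $x_1$ at $b$.
\item For each chosen group $G$ and each $i$, there is a center with $c_0$ at $i$ and with $c_1$ on a set $J$ of exactly $h$ coordinates. This set is $\{b\in G:z_{b,i}\in Y\}$, filled up with spare coordinates.
\end{itemize}
Let $E=D(x_1,y_1)+D(x_0,y_0)+hD(y_1,c_1)+D(y_0,c_0)$. By \eqref{three}, with $y$ the vector of default values, the cost of $z_{b,i'}$ for a center of the second kind is
\[
E-\eta\,\mathbf 1[b\in J]-\eta\,\mathbf 1[i'=i].
\]
Its cost for the center of the first kind belonging to $b$, if there is one, is $D(x_0,y_0)<E-2\eta$. For any other center of the first kind it is $D(x_1,y_1)+a+D(x_0,y_0)\ge E$.

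Hence the points of $Y$ cost $E-2\eta$, those of $F\setminus Y$ cost $E-\eta$, and all others cost $D(x_0,y_0)$. The last class contributes $O(kN\eta^q)=O(|F|)$ in total. So $\cost(A,C_Y)\le c|F|$ for a constant $c$ that does not depend on $\eta$. We set $\eta=4c\eps$.

Given a coreset with $S\subseteq A$, take $Y=F\setminus S$. The coreset has the same estimate for $C_Y$ and $C_\emptyset$, while the true costs differ by $\eta|Y|$. Thus $\eta|Y|\le2\eps c|F|$, and $S$ contains at least half of $F$. Averaging over the choice of the $r$ groups gives $|S|\ge|A|/2$.
\end{proof}

\subsection{The Kullback--Leibler Divergence in Fixed Dimension}

The inputs in Theorem~\ref{dichotomy} may have dimension exponential in $n$. For the Kullback--Leibler divergence three coordinates suffice. We use exponentially spaced points, as in Har-Peled's lower bound for projective clustering \cite{H04}.

\begin{theorem}\label{kl}
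For all $n$ and $\eps\in(0,1)$ there are $n$ probability distributions on three outcomes such that every $\eps$-coreset for the Kullback--Leibler divergence and $k=2$ has at least $n$ points.
\end{theorem}
\begin{proof}
Let $\alpha=1/(1-\eps)$ and $M=3\alpha^2n^2$. The input points are $(a_i,b_i,1-a_i-b_i)$ with $a_i=M^{-i}$ and $b_i=M^{i-n-1}$. For $r>0$, consider the centers $(e^{-\lambda r},\frac12,\frac12-e^{-\lambda r})$ and $(\frac12,e^{-\lambda},\frac12-e^{-\lambda})$. We divide all costs by $\lambda$ and let $\lambda\to\infty$. The cost of a point $z$ tends to $\min\{rz_1,z_2\}$, and $\Delta$ disappears. So the sum of the terms $\tau_z(r)=w(z)\min\{rz_1,z_2\}$ over $z\in S$ is within a factor $\alpha$ of $F(r)=\sum_i\min\{ra_i,b_i\}$.

At $r_i=b_i/a_i$ we have $F(r_i)\ge b_i$ and $F(Mr_i)\le nb_i$. If $|S|<n$, then the same term $\tau_z$ is largest at two values $r_i$ and $r_j$ with $i<j$. This gives $w(z)z_1\ge a_i/(\alpha n)$ and $w(z)z_2\ge b_j/(\alpha n)\ge Mb_i/(\alpha n)$. Hence $\tau_z(Mr_i)\ge Mb_i/(\alpha n)>\alpha F(Mr_i)$, a contradiction.
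\end{proof}

\subsection{Discussion}

Corollary~\ref{symm} does not extend to all convex domains. For $\phi(s,v)=s^2/v$ on $\R\times(1,2)$ we have $D((s,v),(s',v'))=v(s/v-s'/v')^2$, which is $2$-symmetric. The points $(0,1.2)$ and $(0,1.8)$ have divergence zero, but their costs for the center $(1.5,1.5)$ are $1.2$ and $1.8$. So \eqref{wt} fails. Of the two restrictions in \cite{FSS}, one can therefore drop the one on the domain (Theorem~\ref{similar}), or weaken $\mu$-similarity to $K$-symmetry on the whole space (Corollary~\ref{betaupper}), but one cannot do both.

We have not determined the optimal size for $\beta$-divergences when $k$ is small compared with $\eps^{-e(\beta)}$. We also have not shown that Theorem~\ref{betalower} holds for coresets that use points outside the input.

\section{Streaming and Approximation Algorithms}

Algorithm~\ref{alg} accepts weighted inputs, so the usual applications carry over. We assume that one evaluation of $D$ takes $O(d)$ arithmetic operations.

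\begin{corollary}
Fix a modulus $\Gamma$ that is bounded by a polynomial in $1/t$, and let $D$ be a Bregman divergence with this modulus. With probability at least $9/10$, one can
\begin{enumerate}
\item compute a $(1+\eps)$-approximate $k$-clustering of $n$ points in time $O(ndk)+d\cdot2^{\Ot(k\eps^{-O(1)})}$;
\item maintain an $\eps$-coreset of a stream of at most $n$ points while storing $k(\log(n)/\eps)^{O(1)}$ weighted points.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorems~\ref{upper} and~\ref{shatter} give an $(\eps/3)$-coreset of size $\Ot(k\eps^{-O(1)})$. We find an optimal solution for it by trying all partitions and taking centroids. On the input, this solution has ratio at most $(1+\eps/3)/(1-\eps/3)\le1+\eps$.

For the second claim we may assume $k\le n$. We use merge-and-reduce as in \cite{BS80,FSS}, with error $\Theta(\eps/\log n)$ and failure probability $1/(20n)$ in each of the at most $2n$ reductions. Each point takes part in $O(\log n)$ reductions, and $O(\log n)$ coresets are stored at any time.
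\end{proof}

\end{document}
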